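\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{A short proof of the $11$-flow theorem for signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bouchet conjectured in 1983 that a signed graph with a nowhere-zero integer
flow has a nowhere-zero $6$-flow. DeVos, Li, Lu, Luo, Zhang and Zhang proved
this with $11$ in place of $6$. Their proof, like the recent improvements to
$9$ and $8$, rests on a difficult theorem about balanced
$\Z_2\times\Z_3$-flows. We give a short, self-contained proof of the $11$-flow
theorem that avoids this result. With one further argument we also obtain the
structural form of the theorem, and the bound $9$.
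\end{abstract}

\section{Introduction}

All graphs are finite, and loops and parallel edges are allowed. Standard
terminology is as in \cite{BM}.

A signed graph is \emph{flow-admissible} if it has a nowhere-zero integer flow.
Bouchet \cite{Bouchet} conjectured that every such graph has a nowhere-zero
$6$-flow, and established the bound $216$. The bound was lowered to $30$ by
Z\'yka \cite{Zyka}, to $12$ by DeVos \cite{DeVos}, and to $11$ by DeVos, Li,
Lu, Luo, Zhang and Zhang \cite{DLLLZZ}. We give a new proof of the last result.

\begin{theorem}[\cite{DLLLZZ}]\label{thm:11}
If a signed graph is flow-admissible, then it has a nowhere-zero $11$-flow.
\end{theorem}

Recently Han, Li, Luo and Zhou \cite{HLLZ} reached the bound $9$, and
Echeverr\'ia and Henderschedt \cite{EH} reached $8$. The proofs of the bounds
$12$, $11$, $9$ and $8$ all depend on one theorem \cite[Theorem~1.3]{DLLLZZ}:
a flow-admissible signed graph has a nowhere-zero $\Z_2\times\Z_3$-flow that is
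\emph{balanced}, meaning that the support of its first coordinate has an even
number of negative edges. This parity condition is the hard part. In
\cite{DLLLZZ} it takes a reduction to cubic graphs and an induction with eleven
claims, together with Seymour's $6$-flow theorem, a theorem of Mesner and
Watkins, and a structure theorem for signed graphs without two edge-disjoint
unbalanced circuits. We neither use nor reprove the theorem on balanced flows.
Beyond textbook facts, everything we need is proved below.

The $11$-flow theorem has a structural form \cite[Theorem~1.2]{DLLLZZ}. There
the flow is $3f_1+f_2$ for a $3$-flow $f_1$ and a $5$-flow $f_2$, it omits the
values $\pm9$, and it takes the values $\pm10$ only on common bridges of the two
supports. Our method also gives the following statement, which contains both
this form and the $9$-flow theorem. The statement is implicit in \cite{HLLZ},
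where it depends on balanced flows.

\begin{theorem}\label{thm:9}
If $G$ is a flow-admissible signed graph, then there are a $3$-flow $f_1$ and a
$5$-flow $f_2$ of $G$ with $1\le |3f_1(e)+f_2(e)|\le 8$ for all $e\in E(G)$.
\end{theorem}

Our main tool asks for connectivity instead of parity. Call a signed graph
\emph{reduced} if it is connected and at least three edges leave every nonempty
proper vertex subset that induces a balanced subgraph.

\begin{theorem}\label{thm:connected}
Every reduced signed graph has a $\Z_3$-flow whose support contains a spanning
tree.
\end{theorem}

Theorem~\ref{thm:11} follows from a dichotomy. If this support is unbalanced,
then one of its circuits corrects the parity. If it is balanced, then the
$\Z_3$-flow lifts to an integer $3$-flow, so it can play the role of $f_1$
instead of $f_2$, and no parity condition arises.

For ordinary graphs, Theorem~\ref{thm:connected} goes back to the second proof
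of the $6$-flow theorem in Seymour \cite{Seymour}. Related decompositions of
$3$-connected cubic signed graphs were found by Brewer Castano, McDonald and
Nurse \cite{BMN}. Our induction adapts the waterings and removable circuits of
\cite{DeVos,DLLLZZ}. Its extremal step is Tutte's method for finding
non-separating circuits \cite{Tutte63}, which DeVos \cite{DeVos} also applied
to signed graphs.

Section~\ref{sec:def} fixes notation, and Section~\ref{sec:mod} converts modulo
flows into integer flows. Theorem~\ref{thm:11} is derived from
Theorem~\ref{thm:connected} in Section~\ref{sec:11}, and
Theorem~\ref{thm:connected} is proved in Section~\ref{sec:connected}. The last
section proves Theorem~\ref{thm:9} and is not needed for Theorem~\ref{thm:11}.

\section{Signed graphs, switching, and flows}\label{sec:def}

A \emph{signed graph} is a graph $G$ with a sign $\sigma(e)\in\{1,-1\}$ on each
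edge. The sign of a subgraph or trail is the product of the signs of its edges.
A circuit is \emph{balanced} if its sign is positive, and a subgraph is
\emph{balanced} if all its circuits are. A vertex set $X$ is \emph{balanced} if
$G[X]$ is. We write $\delta(X)$ for the set of edges with exactly one end in
$X$. A graph is \emph{even} if all its degrees are even.

Each edge consists of two half-edges $h$ and $\hat h$, and we denote it by
$e_h$. An \emph{orientation} gives each half-edge a value $\tau(h)\in\{1,-1\}$
so that $\tau(h)\tau(\hat h)=-\sigma(e_h)$. For a function $f$ from $E(G)$ to an
abelian group $A$, let
\[
 \partial f(v)=\sum_{h\text{ at }v}\tau(h)f(e_h).
\]
Then $f$ is an \emph{$A$-flow} if $\partial f=0$, and a \emph{$k$-flow} if
moreover $A=\Z$ and $|f(e)|<k$ for all $e$. We regard the \emph{support}
$\supp(f)$, the set of edges where $f\neq0$, as a spanning subgraph. The flow is
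\emph{nowhere-zero} if its support is $G$.

\emph{Switching} at a vertex negates $\tau$ on the half-edges at that vertex,
and so changes the signs of the non-loop edges there. It changes neither the
flows nor the signs of circuits. A balanced subgraph can be made all-positive
by switching.

The two halves of a positive edge make opposite contributions to $\partial f$.
Hence for every $X\subseteq V(G)$,
\begin{equation}\label{eq:sum}
 \sum_{v\in X}\partial f(v)=
 \sum_{e\in\delta(X)}\pm f(e)+
 \sum_{\substack{e\in E(G[X])\\ \sigma(e)=-1}}\pm 2f(e),
\end{equation}
with signs that do not depend on $f$. Taking $X=V(G)$ shows that \emph{a
flow-admissible signed graph never has exactly one negative edge}. The next
fact is seen by removing the leaves of a spanning tree one at a time.

\begin{observation}\label{obs:tree}
If $T$ is connected and all-positive, then every $\beta:V(T)\to\Z_3$ with sum
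zero equals $\partial\phi$ for some $\phi:E(T)\to\Z_3$.
\end{observation}

\begin{lemma}\label{lem:reduce}
It suffices to prove Theorems~\ref{thm:11} and~\ref{thm:9} for reduced signed
graphs.
\end{lemma}

\begin{proof}
Use induction on the number of vertices. We may assume that $G$ is connected.
Suppose that $X$ is a nonempty proper balanced set with $|\delta(X)|\le2$, and
switch so that $G[X]$ is all-positive. Since $G$ is flow-admissible,
\eqref{eq:sum} rules out $|\delta(X)|=1$. So $\delta(X)=\{e,e'\}$, and after
switching at all vertices of $X$ if necessary, $e$ is positive.

Flows of $G$ restrict to flows of $G/e$, so $G/e$ is flow-admissible.
Conversely, every flow $f$ of $G/e$ extends to a flow of $G$, and by
\eqref{eq:sum} the extension has $f(e)=\pm f(e')$ with a sign independent of
$f$. Thus the required flows of $G/e$ extend to the required flows of $G$.
\end{proof}

\section{From modulo flows to integer flows}\label{sec:mod}

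The results of this section are essentially known, and we include their short
proofs. For the first two see \cite{XZ} and \cite{CLLZ}.

\begin{lemma}\label{lem:euler}
Let $G$ be a connected signed graph.
\begin{itemize}
\item[\rm(i)] If $G$ is even and $\sigma(G)=1$, then $G$ has a nowhere-zero
$2$-flow.
\item[\rm(ii)] If $S$ is an even subgraph with $\sigma(S)=1$, then $G$ has a
$3$-flow that is odd on every edge of $S$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Follow an Euler tour and assign values $\pm1$ so that, at each passage
through a vertex, the two half-edges used make opposite contributions. If an
edge $e$ contributes $\alpha$ at its initial vertex, then the next edge
contributes $\sigma(e)\alpha$ at its initial vertex. Since $\sigma(G)=1$, the
condition also holds where the tour closes.

(ii) Double every edge outside $S$, apply (i), and add the values on the two
copies of each doubled edge.
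\end{proof}

Let $T$ be a connected spanning subgraph of $G$ and let
$Z\subseteq E(G)\setminus E(T)$. For each $e\in Z$ choose a circuit of $T+e$
through $e$, and let $S_T(Z)$ be the symmetric difference of these circuits.
This is an even subgraph, and its edges outside $T$ are exactly those of $Z$.

\begin{lemma}\label{lem:parity}
If $T$ is a connected, unbalanced spanning subgraph of $G$, then $G$ has a
$3$-flow that is odd on every edge outside $T$.
\end{lemma}

\begin{proof}
Let $S=S_T(E(G)\setminus E(T))$. If $\sigma(S)=-1$, replace $S$ by its symmetric
difference with an unbalanced circuit of $T$. Now apply
Lemma~\ref{lem:euler}(ii).
\end{proof}

Part (i) of the next lemma is due to Tutte \cite{Tutte49}. Part (ii) is a weak
form of \cite[Theorem~3.2]{DLLLZZ}. We deduce it from (i) by passing to the
double cover, a device used for signed flows in \cite{CWZ}.

\begin{lemma}\label{lem:lift}
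Let $b$ be a $\Z_3$-flow of a signed graph $G$.
\begin{itemize}
\item[\rm(i)] If $\supp(b)$ is balanced, then $b$ is congruent modulo $3$ to a
$3$-flow.
\item[\rm(ii)] In general, $b$ is congruent modulo $3$ to a $5$-flow that omits
the values $\pm3$.
\end{itemize}
In both cases the integer flow has the same support as $b$.
\end{lemma}

\begin{proof}
The last sentence follows from (i) and (ii).

(i) After deleting the edges outside the support and switching, $G$ is an
ordinary digraph. Among the integer functions $g\equiv b$ with $|g|\le2$, choose
one minimizing $\sum_v|\partial g(v)|$, and reverse edges so that $g>0$. If
$\partial g\ne0$, then $\partial g(v)>0$ for some $v$. The sum of $\partial g$
over the vertices reachable from $v$ is at most $0$, so a directed path leads
from $v$ to some $w$ with $\partial g(w)<0$. All values of $\partial g$ are
multiples of $3$, so subtracting $3$ along this path contradicts minimality.

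(ii) Form an ordinary digraph on $V(G)\times\{1,-1\}$ as follows. For each
half-edge $h$, with $h$ at $v$ and $\hat h$ at $w$, take an arc $a_h$ from
$(v,\tau(h))$ to $(w,-\tau(\hat h))$ and give it the value $b(e_h)$. Thus for
each half-edge $h$ at $v$, the arc $a_h$ leaves $(v,\tau(h))$ and the arc
$a_{\hat h}$ enters $(v,-\tau(h))$. The boundary at $(v,\pm1)$ is therefore
$\pm\partial b(v)=0$. By (i), this $\Z_3$-flow is congruent to a $3$-flow $g$.
Define $f(e_h)=g(a_h)+g(a_{\hat h})$. Then
\[
 \partial f(v)=\partial g(v,1)-\partial g(v,-1)=0,
\]
so $f$ is a $5$-flow of $G$. We have $-f\equiv-2b\equiv b\pmod 3$, and $f(e)=0$
whenever $b(e)=0$. So $-f$ is as required.
\end{proof}

\section{Proof of the $11$-flow theorem}\label{sec:11}

\noindent{\bf Proof of Theorem~\ref{thm:11}.}
By Lemma~\ref{lem:reduce} we may assume that $G$ is reduced.
Theorem~\ref{thm:connected} gives a $\Z_3$-flow $b$ whose support $T$ is
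connected and spanning. Let $Z=E(G)\setminus E(T)$. We first find a $3$-flow
$f_1$ and a $\Z_3$-flow $c$ whose supports together cover $E(G)$.

\medskip\noindent
Case 1: $T$ is unbalanced.

Lemma~\ref{lem:parity} gives a $3$-flow $f_1$ that is nonzero on $Z$. Take
$c=b$.

\medskip\noindent
Case 2: $T$ is balanced.

Lemma~\ref{lem:lift}(i) gives a $3$-flow $f_1$ with support $T$. Switch so that
$T$ is all-positive. All negative edges now lie in $Z$, and their number is not
one. So we can choose nonzero values $c(e)\in\Z_3$ for $e\in Z$ such that the
right side of \eqref{eq:sum} vanishes for $X=V(G)$. By
Observation~\ref{obs:tree}, these values extend over $T$ to a $\Z_3$-flow $c$.

\medskip
In either case, let $f_2$ be the $5$-flow obtained from $c$ by
Lemma~\ref{lem:lift}(ii), and let $f=3f_1+f_2$. If $c(e)\ne0$, then $f(e)$ is
not divisible by $3$. If $c(e)=0$, then $f(e)=3f_1(e)\neq0$. Finally
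$|f(e)|\le 3\cdot2+4=10$, so $f$ is a nowhere-zero $11$-flow.
\hfill$\Box$

\section{Proof of Theorem~\ref{thm:connected}}\label{sec:connected}

For the induction we allow \emph{stubs}. A stub is a single half-edge $s$
attached to a vertex. It receives a value $f(s)$ and contributes $\tau(s)f(s)$
to the boundary at that vertex, so it enters \eqref{eq:sum} like an edge of
$\delta(X)$. Stubs do not count as edges, and they play no part in balance or
connectivity. Let $d(X)$ be $|\delta(X)|$ plus the number of stubs at vertices
of $X$.

To \emph{cut out} a vertex set $X$ is to take the subgraph induced by $X$, with
its stubs, and to keep the half at $X$ of each edge of $\delta(X)$ as a new
stub. This does not change $d(X')$ for any $X'\subseteq X$.

\begin{lemma}\label{lem:main}
Let $K$ be a connected signed graph with stubs, at most one of which is marked.
Suppose that
\begin{equation}\label{eq:three}
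 d(X)\ge3\quad\text{for every nonempty balanced }X\subseteq V(K).
\end{equation}
Then $K$ has a $\Z_3$-flow that is zero on the marked stub (if there is one),
is nonzero on all other stubs, and has a spanning tree in its support.
\end{lemma}

\begin{proof}
We use induction on $|V(K)|$. A \emph{link} is a path, possibly a single vertex,
together with two distinct unmarked stubs, one at each end. Links and unbalanced
circuits are called \emph{removable}. A removable subgraph $F$ has the following
property.

\begin{itemize}
\item[($*$)] Every $\beta:V(F)\to\Z_3$ is the boundary of a function on the
edges and stubs of $F$ that is nonzero on the stubs.
\end{itemize}

Indeed, after switching, $F$ consists of an all-positive spanning path and
either two stubs or one negative edge. Every element of $\Z_3$ is a sum of two
nonzero elements, and is also twice an element. So we can give values to the
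stubs or to the negative edge that contribute $\sum_v\beta(v)$ in total.
Observation~\ref{obs:tree} then supplies the values on the path.

A removable subgraph exists, since if $K$ is balanced then it has at least three
stubs by \eqref{eq:three}. Fix a vertex $r$, taking the end of the marked stub
if there is one. For removable $F$, let $R(F)$ be the vertex set of the
component of $K-E(F)$ containing $r$. Choose $F$ so that $R=R(F)$ is as large as
possible.

\begin{claim}\label{cl:Y}
If $Y$ is the vertex set of a component of $K-R$, then $Y$ is balanced, $Y$
carries exactly one stub, and $\delta(Y)$ consists of two edges of $F$.
\end{claim}

\noindent{\it Proof of Claim~\ref{cl:Y}.}
The set $\delta(Y)$ is nonempty. Each of its edges has an end in $R$, and hence
lies in $F$. Suppose that a removable $F'$ has all its edges in $F\cup K[Y]$ and
omits an edge of $\delta(Y)$. Then $R(F')$ contains $R$ and a vertex of $Y$,
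contrary to the choice of $F$. So no such $F'$ exists.

In particular $K[Y]$, with its stubs, contains no removable subgraph. Since
$r\notin Y$, it follows that $Y$ is balanced and carries at most one stub.
Switch so that $K[Y]$ is all-positive, and suppose that $|\delta(Y)|\ge3$.

If $F$ is a link, replace the part of $F$ between its first and last vertices in
$Y$ by a path in $K[Y]$. If $F$ is a circuit, its vertices in $Y$ divide it into
paths, one of which has negative sign. This path is not an edge of $K[Y]$, and
we close it to an unbalanced circuit by a path in $K[Y]$. In both cases we get a
removable $F'$ using at most two edges of $\delta(Y)$, a contradiction.

Hence $|\delta(Y)|\le2$, and \eqref{eq:three} gives the claim.
\hfill$\Box$

\medskip
Let $Y_1,\dots,Y_k$ ($k\ge0$) be the vertex sets of the components of $K-R$, and
switch so that every $K[Y_i]$ is all-positive. If $F$ is a link, then by
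Claim~\ref{cl:Y} it has both ends or neither end in $Y_i$. Both is impossible,
as $Y_i$ carries only one stub. So in all cases $F$ passes through each $Y_i$
exactly once. Form $K^*$ by shrinking each $K[Y_i]$ to a single vertex $y_i$,
discarding the edges of $K[Y_i]$. Then $F$ becomes a removable subgraph $F^*$ of
$K^*$ containing every $y_i$, and the stub at $y_i$ is not part of $F^*$.

We construct a flow $b$ of $K^*$. Each component $L$ of $K^*-V(F^*)$ is also an
induced subgraph of $K$. Cut it out and apply induction, keeping the mark if the
marked stub is at $L$. This defines $b$ on all edges and stubs with an end
outside $V(F^*)$, and makes $\partial b$ zero outside $V(F^*)$. Give the value
$1$ to every remaining edge and stub not in $F^*$, except that the marked stub
gets $0$. Finally use ($*$) to define $b$ on $F^*$ so that $\partial b=0$.

The values on the stubs are as required. Each edge of the connected graph
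$K[R]-E(F)$ either has a nonzero value or lies in some $L$, and the support of
$b$ contains a spanning tree of each $L$. So the support of $b$ contains a
spanning tree of $K[R]$.

\medskip\noindent{\bf The final step.}
It remains to extend $b$ into each $Y_i$. The vertex $y_i$ meets two edges and
one stub. Their three contributions sum to zero and that of the stub is nonzero,
so at most one of the two edges has value $0$. Cut out $Y_i$ from $K$, mark the
stub coming from the edge of value $0$ if there is one, and apply induction to
get a flow $b_i$. By \eqref{eq:sum}, the contributions of the three stubs under
$b_i$ also sum to zero, and they vanish in the same position, if any, as those
under $b$.

A triple in $\Z_3$ with sum zero and no zero entry is $\pm(1,1,1)$. One with
exactly one zero entry, say the last, is $\pm(1,-1,0)$. Hence $b_i$ or $-b_i$
agrees with $b$ on the three stubs, and we use it to extend $b$ over $K[Y_i]$.
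The support then contains a spanning tree of $K[Y_i]$ and an edge from $Y_i$ to
$R$. Doing this for all $i$ gives the required flow of $K$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:connected}.}
If the reduced graph $G$ is unbalanced, then it satisfies \eqref{eq:three}, and
Lemma~\ref{lem:main} applies with no stubs. If $G$ is balanced, make it
all-positive, add one negative loop, and apply Lemma~\ref{lem:main}. By
\eqref{eq:sum} the new loop has value $0$, so it can be deleted again.
\hfill$\Box$

\section{Proof of Theorem~\ref{thm:9}}\label{sec:9}

We now remove the values $\pm10$. For an unbalanced support this is done by a
device from \cite{HLLZ}. For a balanced support we need two lemmas.

\begin{lemma}\label{lem:trail}
Let $B$ be a $2$-edge-connected unbalanced signed graph, and let $p,q\in V(B)$,
possibly with $p=q$. Then $B$ contains $(p,q)$-trails of both signs.
\end{lemma}

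\begin{proof}
Let $D$ be an unbalanced circuit. By Menger's theorem there are edge-disjoint
paths from $p$ and from $q$ to $D$, each meeting $D$ only in its last vertex.
Their last vertices divide $D$ into two trails of opposite signs, one of which
may be trivial. Join the two paths by either of these trails.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $G$ be a $3$-edge-connected flow-admissible signed graph, and let $T$ be a
connected, all-positive spanning subgraph. Then $G$ has a $3$-flow that is
nonzero on every edge outside $T$.
\end{lemma}

\begin{proof}
Let $Z=E(G)\setminus E(T)$. If the number of negative edges is even, apply
Lemma~\ref{lem:euler}(ii) to $S_T(Z)$. Otherwise there are at least three
negative edges. Let $e=xy$ be one of them, and form $G'$ by doubling every edge
of $G$ outside $S_T(Z\setminus\{e\})$. Denote the second copy of $e$ by $e'$.
The graph $G'$ is even, so it is $4$-edge-connected, and $\sigma(G')=1$. It
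suffices to find a nowhere-zero $2$-flow of $G'$ with equal values on $e$ and
$e'$, since we can then add the values on the two copies of each doubled edge.

The graph $G'-e-e'$ is $2$-edge-connected. It is unbalanced, as it contains $T$
and a negative edge. By Lemma~\ref{lem:trail} it has a negative $(x,y)$-trail
$P$. Then $P+e$ and $H=G'-E(P)-e$ are even graphs of positive sign. Let $R$ be
the vertex set of the component of $H$ containing $e'$, and choose $P$ so that
$R$ is as large as possible.

\begin{claim}\label{cl:bal}
$G'-R$ is balanced.
\end{claim}

\noindent{\it Proof of Claim~\ref{cl:bal}.}
Suppose that a component $G'[Y]$ of $G'-R$ is unbalanced. Delete its bridges,
and let $B$ be an unbalanced component of what remains. All edges of $\delta(Y)$
lie in $P$. So do all bridges of $G'[Y]$, because every edge of the even graph
$H$ lies in a circuit of $H$, and no such circuit meets $\delta(Y)$. Thus $P$
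contains all the edges leaving $B$, and there are at least four of them.

Let $p$ and $q$ be the first and last visits of $P$ to $B$. Between these visits
$P$ leaves $B$ and returns. A trail cannot do this inside $G'[Y]$, so this part
of $P$ contains an edge of $\delta(Y)$. By Lemma~\ref{lem:trail} we may replace
this part by a $(p,q)$-trail in $B$ of the same sign. The new trail has all its
edges in $P\cup B$ and omits an edge of $\delta(Y)$. So it gives a larger set
$R$, a contradiction.
\hfill$\Box$

\medskip
By Claim~\ref{cl:bal}, each component of $H$ other than $H[R]$ is an
edge-disjoint union of balanced circuits, and so has positive sign. Since
$\sigma(H)=1$, the component $H[R]$ has positive sign too. By
Lemma~\ref{lem:euler}(i), both $H$ and $P+e$ have nowhere-zero $2$-flows. Negate
the second if necessary, so that $e$ and $e'$ get the same value.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:9}.}
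By Lemma~\ref{lem:reduce} we may assume that $G$ is reduced. Choose a
$\Z_3$-flow $b$ with connected spanning support $T$, and with $T$ unbalanced if
possible.

\medskip\noindent
Case 1: $T$ is unbalanced.

Lemma~\ref{lem:parity} gives a $3$-flow $f_1$ that is odd wherever $b$ is zero.
Following Han, Li, Luo and Zhou \cite{HLLZ}, we lift $b-f_1$ rather than $b$.
By Lemma~\ref{lem:lift}(ii) there is a $5$-flow $f_2\equiv b-f_1\pmod3$ that
omits $\pm3$. Let $f=3f_1+f_2$, and consider an edge $e$.
\begin{itemize}
\item If $f_1(e)=0$, then $f_2(e)\equiv b(e)\ne0$, so $1\le|f(e)|\le4$.
\item If $f_1(e)=\pm1$, then $1\le|f(e)|\le7$, because $f_2(e)\ne\pm3$.
\item If $f_1(e)=2$, then $b(e)\ne0$, so $f_2(e)\not\equiv1\pmod 3$. Hence
$f_2(e)\in\{-4,-1,0,2\}$ and $f(e)\in\{2,5,6,8\}$. The case $f_1(e)=-2$ is
symmetric.
\end{itemize}

\noindent
Case 2: $T$ is balanced.

We show that $G$ is $3$-edge-connected. By \eqref{eq:sum}, a support with a
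bridge is unbalanced. So $T$ has no bridge, and hence neither does $G$.

Suppose that $\delta(X)=\{e,e'\}$ is a $2$-edge-cut of $G$. Both sides are
connected, since $G$ has no bridge. Cut out each side, mark the stub coming from
$e'$, and apply Lemma~\ref{lem:main}; condition \eqref{eq:three} holds because
$G$ is reduced. After negating one of the two flows if necessary, they agree on
$e$, and together they form a $\Z_3$-flow of $G$ that vanishes on $e'$ but not
on $e$. (This pattern on $2$-edge-cuts is also used in \cite{EH}.) Its support
is connected and spanning, and has the bridge $e$. So this support is
unbalanced, contrary to the choice of $b$.

Now switch so that $T$ is all-positive. Lemma~\ref{lem:cover} gives a $3$-flow
$f_1$ that is nonzero outside $T$, and Lemma~\ref{lem:lift}(i) gives a $3$-flow
$f_2$ with support $T$. Then $3f_1+f_2$ is not divisible by $3$ on $T$, equals
$3f_1\ne0$ outside $T$, and is at most $8$ in absolute value.
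\hfill$\Box$

\end{document}
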